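\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bl}{\bar\lambda}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step \##1. #2.}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short construction of chemotactic waves at the mesoscale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Calvez's theorem on travelling waves for a run-and-tumble equation coupled to two chemical signals. The main difficulty in that theorem is to show that the spatial density of cells has a single peak. We prove more: on each side of the peak, the density is a positive mixture of decaying exponentials. For finitely many velocities, this follows from a partial fraction identity and Perron's theorem. It passes to a continuum of velocities by Helly's theorem. No homotopy argument or regularity bootstrap is needed.
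\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The run-and-tumble model}

In a narrow channel, swimming \emph{E.~coli} gather into bands that advance at constant speed \cite{Adler}. Saragosti et al.\ \cite{Sar10,Sar11} described these bands with a velocity-jump equation of the type introduced in \cite{Stroock,Alt}. The cells respond to an attractant $S$, which they secrete, and to a nutrient $N$, which they consume.

Let $c$ be the speed of the band, $z=x-ct$ the position in its frame, and $w=v-c$ the relative velocity of a cell. After each tumble, the velocity $v$ is drawn from a probability measure $\nu$. We write $\av{h}=\int h(v-c)\,d\nu(v)$. A travelling wave is a solution of
\begin{equation}\label{eq:TW}
\begin{cases}
w\,\partial_z f=\av{Tf}-Tf,\\
-cS'-D_SS''+\alpha S=\beta\rho,\\
-cN'-D_NN''=-\gamma\rho N,
\end{cases}
\end{equation}
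where $f(z,w)$ is the density of cells, $\rho=\av f$ is their spatial density, and
\begin{equation}\label{eq:T}
T(z,w)=1-\chi_S\sign(wS'(z))-\chi_N\sign(wN'(z)).
\end{equation}
The constants $D_S,D_N,\alpha,\beta,\gamma$ are positive, and $(\chi_S,\chi_N)\in(0,1/2)\times[0,1/2)$. Our standing assumption is the following.
\begin{description}
\item[(A1)] $d\nu=\omega\,dv$ is symmetric, $V=\operatorname{supp}\nu$ is compact, and $\omega\in L^p$ for some $p\in(1,\infty)$.
\end{description}
This includes bounded $\omega$. We put $v_0=\max V$ and $p'=p/(p-1)$. The negligible velocity $w=0$ is disregarded. Our solutions $f$ are Lipschitz in $z$ for each $w\ne0$, and satisfy the kinetic equation pointwise for $z\neq0$, hence also weakly.

\subsection{Earlier work}

Waves for the diffusion limit of \eqref{eq:TW} were computed in \cite{Sar10}. Steady states of the kinetic equation in a prescribed symmetric signal were obtained by Calvez, Raoul and Schmeiser \cite{CRS}, and in higher dimension by Mischler and Weng \cite{MW}.

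The existence of waves for the coupled system is due to Calvez \cite{C}. He solves the kinetic equation through two Milne problems and the Krein--Rutman theorem, and controls its tails by an entropy method. The longest part of his proof shows that $\rho$ has a single peak. It deforms $\nu$ starting from a two-velocity model, and it requires a bootstrap of averaging lemmas and separate estimates near $z=0$ and $z=\pm\infty$.

For finitely many velocities, the solution is a finite sum of Case's modes \cite{Case}. It is observed in \cite[Section 7.1]{C} that no proof of monotonicity from this expansion was known. Calvez, Gosse and Twarogowska \cite{CGT} use the expansion to treat the discrete model when $\chi_N\le\chi_S$, but they too obtain monotonicity by deforming $\nu$. Here we show that all the coefficients of the expansion are positive, and we derive the theorem of \cite{C} from this fact. Section and theorem numbers for \cite{C} refer to its arXiv version of July 2016.

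\subsection{Notations and conventions}

As in \cite{Sar10,C}, we look for waves such that
\begin{equation}\label{eq:ansatz}
zS'(z)<0\quad(z\ne0),\qquad N'>0 .
\end{equation}
Then \eqref{eq:T} becomes
\begin{equation}\label{eq:Tpm}
T(z,w)=T_\pm(w):=1+(\pm\chi_S-\chi_N)\sign w\qquad(\pm z>0).
\end{equation}
A superscript $+$ or $-$ restricts a function to $w>0$ or $w<0$. Thus $T$ takes four values $T_+^+,T_+^-,T_-^+,T_-^-$, all in $(0,2)$. The reflection $(z,w)\mapsto(-z,-w)$ exchanges the two signs in all subscripts and superscripts. We often argue for $z>0$ only, and obtain the case $z<0$ by reflection.

The functions $w/T_\pm(w)$ are continuous and strictly increasing, and $w/T_+(w)<w/T_-(w)$ for $w\ne0$. So there are unique speeds $-v_0<c_*<c^*<v_0$ such that $\av{w/T_+}=0$ at $c=c_*$ and $\av{w/T_-}=0$ at $c=c^*$. Evaluating these averages at $c=0$, we see that $c^*>0$ and that $c_*$ has the sign of $\chi_N-\chi_S$. We set $c_0=\max(c_*,0)$.

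For $c\in[c_*,c^*]$, the dispersion functions are
\begin{equation}\label{eq:Q}
Q_\pm(\lambda)=\av{\frac{\pm w}{T_\pm(w)\mp\lambda w}},\qquad 0\le\lambda<\bl_\pm:=\frac{T_\pm^\pm}{\esssup(\pm w)} .
\end{equation}
They are strictly increasing, and $Q_\pm(0)\le0$. Let $\lambda_\pm$ be the zero of $Q_\pm$ if there is one, and $\lambda_\pm=\bl_\pm$ otherwise. Then $\lambda_+=0$ exactly when $c=c_*$, and $\lambda_-=0$ exactly when $c=c^*$. Put
\[
R_\pm(w)=T_\pm(w)\mp\lambda_\pm w,\qquad F_\pm=1/R_\pm .
\]
By monotone convergence, $wF_\pm$ is integrable, and hence so is $F_\pm$. We say that $\lambda_\pm$ \emph{is a root} if $\av{wF_\pm}=0$. This is the case whenever $\lambda_\pm<\bl_\pm$. Finally, let
\[
\mu_\pm=\frac{\pm c+\sqrt{c^2+4\alpha D_S}}{2D_S},\qquad
\Theta(c)=\frac{1+\lambda_+/\mu_-}{1+\lambda_-/\mu_+}.
\]

\subsection{Existence of travelling waves}

The case without nutrient needs no condition on the parameters.

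\begin{theorem}[Stationary cluster]\label{th:cluster}
Assume \textup{(A1)} and $\chi_N=0$. For $c=0$, the first two equations of \eqref{eq:TW}, with $T$ given by \eqref{eq:T}, have a positive symmetric solution $(f,S)\in(L^1\cap L^\infty)\times\mathcal C^2(\R)$.
\end{theorem}

The main theorem involves two explicit constants $\Gamma_\pm(c)$, which depend only on $c,\nu,p,\chi_S,\chi_N$. They are those of \cite{C}, and are written out in \eqref{eq:Gamma} below. The conditions are
\begin{equation}\label{eq:cond}
\Theta(c_0)\le\Gamma_+(c_0),\qquad \Theta(c^*)^{-1}\le\Gamma_-(c^*).
\end{equation}

\begin{theorem}[Travelling wave]\label{th:main}
Assume \textup{(A1)} and \eqref{eq:cond}. Then \eqref{eq:TW}--\eqref{eq:T} has a solution with $c\in(c_0,c^*)$ and positive functions $(f,S,N)\in(L^1\cap L^\infty)\times\mathcal C^2(\R)\times\mathcal C^2(\R)$.

If moreover $\lambda_-(c_0)$ and $\lambda_+(c^*)$ are roots, then there are $\kappa_\pm,\delta,C>0$ such that
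\begin{equation}\label{eq:asympt}
\big|e^{\lambda_\pm|z|}f(z,w)-\kappa_\pm F_\pm(w)\big|\le Ce^{-\delta|z|}\qquad(\pm z>0,\ w\in V-c).
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.4]{C}. Indeed,
\[
\Theta(c_*)=\frac{\mu_+}{\mu_++\lambda_-},\qquad
\Theta(c^*)^{-1}=\frac{\mu_-}{\mu_-+\lambda_+},\qquad
\Theta(0)=\frac{\sqrt{\alpha/D_S}+\lambda_+}{\sqrt{\alpha/D_S}+\lambda_-}
\]
are the left-hand sides of the three conditions imposed there. So \eqref{eq:cond} consists of the first and second of these conditions if $\chi_N\ge\chi_S$, and of the third and second if $\chi_N<\chi_S$.

For the asymptotic behaviour, \cite{C} also assumes that $\omega$ is bounded below on $V$. This serves there to make $Q_\pm$ blow up at $\bl_\pm$, so that $\lambda_\pm$ are roots at every speed. We need only two roots, and their existence is already presupposed in the statement of the three conditions of \cite{C}.
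\end{remark}

\section{Sketch of proof}

The outer scheme is that of \cite{Sar10,C}: solve the kinetic equation with the rate \eqref{eq:Tpm}, choose $c$ so that $S'(0)=0$, and check \eqref{eq:ansatz}. The last step requires $\rho$ to increase for $z<0$ and decrease for $z>0$.

We build this property into the construction. With finitely many velocities, a combination of Case's modes on one half-line prescribes the incoming data on the other. In \cite{CRS,C}, the fixed point argument is applied to these data. We apply it to the coefficients of the modes. The matrices that carry the coefficients across the origin turn out to have positive entries (Lemma~\ref{lem:key}), so Perron's theorem gives a solution whose coefficients are all positive. In other words, the density of tumbles $I=\av{Tf}$ is, on each half-line, the Laplace transform of a positive measure. The same then holds for $\rho$.

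The measures have bounded mass, so Helly's theorem carries this structure to a continuum of velocities. The same compactness lemma handles the dependence on $c$. The measures also have a gap in their support, which gives \eqref{eq:asympt}.

The device behind Lemma~\ref{lem:key}, solving a half-space problem by writing down a rational function with known zeros and poles, is Chandrasekhar's \cite{Ch}. Positivity of this kind is also familiar from the Wiener--Hopf theory of processes with completely monotone jumps \cite{Rogers,Kw}. From \cite{CRS,C,CGT} we take the interlacing of the exponents, the use of the flux to identify the Perron eigenvalue, and the method of Section~\ref{sec:tails} for bounding the tails from below. Everything we use from these works is proved here.

\section{Preliminary results}\label{sec:prelim}

Throughout Sections \ref{sec:prelim} and \ref{sec:mono}, $T$ is given by \eqref{eq:Tpm}. In order to discretize, we allow the relative velocity to be any bounded measurable function $w=W(v)$ that is nonzero $\nu$-a.e.\ and takes both signs with positive probability. Then $\av h$ means $\int h(W(v))\,d\nu(v)$, and $Q_\pm,\bl_\pm$ are defined by \eqref{eq:Q}. Let
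\[
\Sigma_\pm=\{\lambda\in[0,\bl_\pm):Q_\pm(\lambda)=0\}\cup[\bl_\pm,\infty).
\]
For $W=v-c$ we have $\Sigma_\pm=\{\lambda_\pm\}\cup[\bl_\pm,\infty)$.

\subsection{Profiles of the uncoupled problem}

\begin{definition}
Given finite non-negative measures $m_\pm$ on $\Sigma_\pm$, set
\begin{align}
I(\pm z)&=\int e^{-\lambda z}\,dm_\pm(\lambda)&&(z>0),\label{eq:I}\\
f(z,w)&=\int_0^\infty I(z-sw)\exp\Big(-\int_0^sT(z-tw,w)\,dt\Big)ds&&(z\in\R,\ w\neq0),\label{eq:duhamel}
\end{align}
and $\rho=\av f$. We call $f$ a \emph{profile} for $W$ if $\rho(0)=1$ and the flux $\av{wf(z,\cdot)}$ vanishes for all $z$. A profile \emph{at speed $c$} is a profile for $W=v-c$.
\end{definition}

The profiles for a given $W$ form a convex set. For $\pm w>0$, the value $f(0,w)$ depends only on $m_\mp$. So the conditions at $z=0$ force both measures to be nonzero, and $f>0$.

Formula \eqref{eq:duhamel} gives the unique bounded solution, continuous in $z$, of $w\partial_zf+Tf=I$. Differentiating the flux, we find $I=\av{Tf}$ for $z\ne0$. Hence \emph{a profile solves the kinetic equation in \eqref{eq:TW}}. Also, $\rho$ is continuous, and $m_\pm$ has mass $\av{T_\pm f(0,\cdot)}\le2$. In particular,
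\begin{equation}\label{eq:bounded}
I\le2,\qquad f\le2/\min T .
\end{equation}

\begin{proposition}\label{prop:rho}
For every profile, there are probability measures $r_\pm$ on $\Sigma_\pm$ such that
\[
\rho(\pm z)=\int e^{-\lambda z}\,dr_\pm(\lambda)\qquad(z\ge0).
\]
\end{proposition}

\begin{proof}
Let $z>0$. For $w<0$, \eqref{eq:duhamel} reads $f(z,w)=\int e^{-\lambda z}(T_+^-+\lambda|w|)^{-1}dm_+(\lambda)$. Since $I=\av{Tf}$,
\[
T_+^+\rho(z)=I(z)+(T_+^+-T_+^-)\av{\one_{w<0}f}
=\int e^{-\lambda z}\left[1+(T_+^+-T_+^-)\av{\frac{\one_{w<0}}{T_+^-+\lambda|w|}}\right]dm_+(\lambda).
\]
The bracket is bounded, and it is at least $1-\av{\one_{w<0}}>0$. This defines $r_+$, whose mass is $\rho(0)=1$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Let $W_n,W$ be relative velocities with $W_n\to W$ uniformly, and let $f_n$ be a profile for $W_n$. Then there is a profile $f$ for $W$ such that $\rho_n\to\rho$ pointwise along a subsequence.
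\end{lemma}

\begin{proof}
By Helly's theorem, we may assume that $m^n_\pm\to m_\pm$ vaguely on $[0,\infty)$. We have $\bl^n_\pm\to\bl_\pm$, and $Q^n_\pm\to Q_\pm$ locally uniformly on $[0,\bl_\pm)$. So each $\lambda\notin\Sigma_\pm$ has a neighbourhood that misses $\Sigma_\pm^n$ for large $n$. Hence $m_\pm$ is carried by $\Sigma_\pm$.

Define $I$ and $f$ from $m_\pm$ by \eqref{eq:I}--\eqref{eq:duhamel}. Then $I_n\to I$ locally uniformly on $\R\setminus\{0\}$. By \eqref{eq:bounded} and dominated convergence in \eqref{eq:duhamel}, $f_n(z,W_n(v))\to f(z,W(v))$ for every $z$ and $\nu$-a.e.\ $v$. Integrating in $v$, again by dominated convergence, we get $\rho_n(z)\to\rho(z)$ and $\av{wf(z,\cdot)}=0$ for every $z$. In particular, $\rho(0)=1$.
\end{proof}

\section{Monotonicity of the macroscopic quantities}\label{sec:mono}

By Proposition~\ref{prop:rho}, monotonicity is now a matter of proving that profiles exist.

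\begin{theorem}\label{th:profile}
There is a profile at every speed $c\in[c_*,c^*]$.
\end{theorem}

\subsection{The discrete velocity case}

The following identity is the key to the proof.

\begin{lemma}\label{lem:key}
Let $0<\xi_1<x_1<\xi_2<\dots<\xi_n<x_n$ and $\sigma>0$. There are $\theta_1,\dots,\theta_n>0$ such that
\[
\frac1{x_i+\sigma}=\sum_{k=1}^n\frac{\theta_k}{x_i-\xi_k}\qquad(1\le i\le n).
\]
\end{lemma}

\begin{proof}
Let $\Pi(x)=\prod_j(x-x_j)/(x-\xi_j)$, so that $\Pi(-\sigma)>0$. The rational function
\[
\frac1{x+\sigma}\left(1-\frac{\Pi(x)}{\Pi(-\sigma)}\right)
\]
vanishes at infinity and has no pole at $-\sigma$. It therefore equals $\sum_k\theta_k/(x-\xi_k)$, with
\[
\theta_k=\frac{x_k-\xi_k}{(\xi_k+\sigma)\Pi(-\sigma)}\prod_{j\ne k}\frac{\xi_k-x_j}{\xi_k-\xi_j}.
\]
Each factor is positive by interlacing. Now evaluate at $x=x_i$.
\end{proof}

\begin{proposition}\label{prop:discrete}
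If $W$ takes finitely many values and $Q_\pm(0)<0$, then there is a profile for $W$.
\end{proposition}

\begin{proof}
We discard the values of $W$ that have probability zero.

\step{1}{Case's modes}
Let $w_1>\dots>w_n$ be the positive values of $W$, and put $x_i=T_+^+/w_i$. Then $Q_+(\lambda)=\av{(T_+(w)/w-\lambda)^{-1}}$ extends to a rational function, whose poles in $[0,\infty)$ are the $x_i$. It tends to $+\infty$ on the left of each pole and to $-\infty$ on the right. Since $Q_+(0)<0$, it has zeros
\[
0<\xi_1<x_1<\xi_2<\dots<\xi_n<x_n .
\]
They belong to $\Sigma_+$ because $x_1=\bl_+$. By reflection, we get positive zeros $\eta_j\in\Sigma_-$ of $Q_-$, one for each negative value of $W$. For real vectors $a$ and $b$, set
\[
f_-^a(z,w)=\sum_j\frac{a_je^{\eta_jz}}{T_-(w)+\eta_jw}\quad(z\le0),\qquad
f_+^b(z,w)=\sum_k\frac{b_ke^{-\xi_kz}}{T_+(w)-\xi_kw}\quad(z\ge0).
\]
Both functions have zero flux. They solve $w\partial_zf+Tf=I$, with $I=\sum a_je^{\eta_jz}$ and $I=\sum b_ke^{-\xi_kz}$ respectively.

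\step{2}{Crossing the origin}
Let $q=T_-^+/T_+^+$. Lemma~\ref{lem:key} with $\sigma=\eta_j/q$ gives numbers $\theta_{kj}>0$ such that, for all $i$,
\[
\frac1{T_-^++\eta_jw_i}=\frac1{qw_i}\cdot\frac1{x_i+\eta_j/q}=\sum_k\frac{\theta_{kj}/q}{T_+^+-\xi_kw_i}.
\]
So the matrix $A=(\theta_{kj}/q)$ has positive entries, and $f_+^{Aa}(0,w)=f_-^a(0,w)$ for every $a$ and every positive value $w$ of $W$. By reflection, there is a matrix $B$ with positive entries such that $f_-^{Bb}(0,w)=f_+^b(0,w)$ for every $b$ and every negative value $w$.

\step{3}{The fixed point}
By Perron's theorem, $BAa=\Lambda a$ for some $\Lambda>0$ and some vector $a$ with positive entries. The entries of $b=Aa$ are positive too. At $z=0$, we have $f_+^b=f_-^a$ for $w>0$, and $f_+^b=\Lambda f_-^a$ for $w<0$. As both fluxes vanish, we get, still at $z=0$,
\[
0=\av{w(f_+^b-f_-^a)}=(\Lambda-1)\av{\one_{w<0}\,wf_-^a}=(1-\Lambda)\av{\one_{w>0}\,wf_-^a}.
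\]
The last average is positive, so $\Lambda=1$. Thus $f_-^a$ and $f_+^b$ join into a bounded continuous solution of $w\partial_zf+Tf=I$. This solution is given by \eqref{eq:I}--\eqref{eq:duhamel} with $m_-=\sum a_j\delta_{\eta_j}$ and $m_+=\sum b_k\delta_{\xi_k}$. Dividing it by $\rho(0)>0$ gives a profile.
\end{proof}

\subsection{The continuous case}

\begin{proof}[Proof of Theorem~\ref{th:profile}]
Let $c\in(c_*,c^*)$. The functions $W_n(v)=\big(\lfloor n(v-c)\rfloor+\frac12\big)/n$ take finitely many values on $V$, never vanish, and converge uniformly to $v-c$. Since $Q_\pm(0)<0$, we have $Q^n_\pm(0)<0$ for large $n$. Proposition~\ref{prop:discrete} and Lemma~\ref{lem:compact} give a profile at speed $c$. Applying Lemma~\ref{lem:compact} once more, as $c$ tends to $c_*$ or $c^*$, covers the endpoints.
\end{proof}

\subsection{Quantitative estimates on the tails}\label{sec:tails}

We first write out the constants of \cite[Sections 4.2, 6.1, 6.2]{C}. Fix $c\in[c_*,c^*]$. Suprema and infima are taken over nonzero $w\in V-c$. Let
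\begin{gather*}
M_+=\max\big\{\sup R_+,\ \sup R_-\cdot\sup(R_+^+/R_-^+)\big\},\\
L_+=p(p-1)^{-\frac1{pp'}}\|\omega\|_p\,(\sup R_++M_+)^{\frac1p}\big(\sup R_+\cdot\sup R_+^-+M_+\sup R_+^+\big)^{\frac1{p'}},
\end{gather*}
and define $M_-,L_-$ by reflection. Then set
\begin{equation}\label{eq:Gamma}
\begin{gathered}
\varphi(w)=\int_0^\infty\max\big\{\inf R_\mp-L_\mp(s|w|)^{1/p'},\,0\big\}\,e^{-R_\mp(w)s}\,ds\qquad(\pm w>0),\\
\Gamma_\pm(c)=\av{F_\pm}\frac{\av{w^2F_\pm\varphi}}{\av{w^2F_\pm^2}} .
\end{gathered}
\end{equation}
By convention, $\Gamma_\pm=0$ if $\lambda_\pm$ is not a root or if the denominator is infinite. Neither case occurs when $\lambda_\pm<\bl_\pm$.

\begin{proposition}\label{prop:tails}
Let $f$ be a profile at speed $c$, and put $\kappa_\pm=m_\pm(\{\lambda_\pm\})$. For either sign, the following holds.
\begin{enumerate}
\item[(i)] If $\lambda_\pm$ is a root and $\av{w^2F_\pm^2}<\infty$, then $\kappa_\pm\av{F_\pm}>\Gamma_\pm$, and
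\[
\kappa_\pm\av{F_\pm}e^{-\lambda_\pm z}\le\rho(\pm z)\qquad(z\ge0).
\]
\item[(ii)] If $\lambda_\pm<\bl_\pm$, then $\kappa_\pm>0$ and \eqref{eq:asympt} holds with $\delta=(\bl_\pm-\lambda_\pm)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $z\geq0$, let $J_\pm(z)=\int e^{-(\lambda-\lambda_\pm)z}dm_\pm(\lambda)$, which equals $e^{\lambda_\pm z}I(\pm z)$ if $z>0$. These functions are positive and non-increasing, with limits $\kappa_\pm$. Put $g=R_+e^{\lambda_+z}f$ for $z\ge0$. The kinetic equation and the vanishing of the flux give
\begin{equation}\label{eq:g}
w\,\partial_zg=R_+(J_+-g),\qquad \av g=J_+ .
\end{equation}
By \eqref{eq:duhamel}, for $0\le y\le z$,
\begin{equation}\label{eq:convex}
g(z,w)=\begin{cases}
\displaystyle\int_0^\infty J_+(z-sw)R_+e^{-R_+s}\,ds&(w<0),\\[3mm]
\displaystyle e^{-R_+(z-y)/w}g(y,w)+\int_0^{(z-y)/w}J_+(z-sw)R_+e^{-R_+s}\,ds&(w>0).
\end{cases}
\end{equation}
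Both lines are convex combinations. In particular, $g(z,w)\to\kappa_+$ as $z\to\infty$ whenever $R_+(w)>0$, hence almost everywhere.

\step{1}{Bounds at the origin}
We have $J_\pm(0)=\av{R_\pm f(0,\cdot)}$ and $\rho(0)=1$, so $\inf R_\pm\le J_\pm(0)\le\sup R_\pm$. Moreover, by \eqref{eq:duhamel},
\begin{equation}\label{eq:f0}
f(0,w)=\int_0^\infty J_\mp(s|w|)\,e^{-R_\mp(w)s}\,ds\qquad(\pm w>0).
\end{equation}
Hence $g(0,w)\le M_+$ for $w>0$. By \eqref{eq:convex}, both $g$ and $J_+$ take values in $[0,M(w)]$, where $M(w)=\sup R_+$ for $w<0$ and $M(w)=M_+$ for $w>0$. Then \eqref{eq:g} yields
\[
|g(0,w)-g(z,w)|\le M(w)\min\{1,\,R_+(w)z/|w|\}.
\]
We average this inequality, using H\"older's inequality on each half-line and the identity $\int_0^\infty\min\{1,t/w\}^{p'}dw=pt$. We obtain
\[
J_+(0)-J_+(z)\le\|\omega\|_p(pz)^{1/p'}\Big[\sup R_+\cdot(\sup R_+^-)^{1/p'}+M_+(\sup R_+^+)^{1/p'}\Big]\le L_+z^{1/p'}.
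\]
The last step is H\"older's inequality for a sum of two terms, together with $p^{1/p'}\le p(p-1)^{-1/(pp')}$, which is a rewriting of $(p-1)^{1/p'}\le p$. With the reflected estimate, we get $J_\pm(z)\ge\max\{\inf R_\pm-L_\pm z^{1/p'},0\}$, and the inequality is strict for large $z$. So \eqref{eq:f0} gives $f(0,w)>\varphi(w)$.

\step{2}{Proof of (i)}
By \eqref{eq:g},
\[
\frac d{dz}\av{w^2F_+^2g}=J_+\av{wF_+}-e^{\lambda_+z}\av{wf}=0 .
\]
We compare $z=0$ with $z\to\infty$, using dominated convergence:
\[
\kappa_+\av{w^2F_+^2}=\av{w^2F_+f(0,\cdot)}>\av{w^2F_+\varphi}.
\]
Thus $\kappa_+\av{F_+}>\Gamma_+$. The function $e^{\lambda_+z}\rho(z)=\av{F_+g}$ is non-increasing by Proposition~\ref{prop:rho}, and its limit is $\kappa_+\av{F_+}$. This proves (i).

\step{3}{Proof of (ii)}
Here $F_+$ is bounded and (i) applies, so $\kappa_+>0$. The measure $m_+$ does not charge $(\lambda_+,\bl_+)$, hence $0\le J_+(z)-\kappa_+\le2e^{-2\delta z}$. For $w>0$ we also have $R_+/w\ge2\delta$. So \eqref{eq:convex} with $y=z/2$ gives $|g(z,w)-\kappa_+|\le(M_++2)e^{-\delta z}$. It remains to multiply by $F_+$.
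\end{proof}

\section{The case without nutrient (stationary cluster)}

Let $f$ be a profile at a speed $c\in(c_*,c^*)$, so that $\lambda_\pm>0$. Then $I$ decays exponentially, and $f\in L^1\cap L^\infty$ by \eqref{eq:duhamel}. The second equation of \eqref{eq:TW} has the positive $\mathcal C^2$ solution
\begin{equation}\label{eq:S}
S(z)=\frac{\beta}{\sqrt{c^2+4\alpha D_S}}\left(\int_{-\infty}^ze^{-\mu_+(z-y)}\rho(y)\,dy+\int_z^\infty e^{-\mu_-(y-z)}\rho(y)\,dy\right).
\end{equation}
Its derivative at $0$ is a positive multiple of
\[
\Upsilon(c,f)=\mu_-\int_0^\infty e^{-\mu_-z}\rho(z)\,dz-\mu_+\int_0^\infty e^{-\mu_+z}\rho(-z)\,dz .
\]
This last expression also makes sense at $c=c_*$ and $c=c^*$.

\begin{lemma}\label{lem:S}
If $c\in(c_*,c^*)$ and $\Upsilon(c,f)=0$, then $zS'(z)<0$ for $z\ne0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rho}, $\rho$ is smooth on $(0,\infty)$, with $\rho'<0$. On this interval, $P=S'$ satisfies $-cP'-D_SP''+\alpha P=\beta\rho'<0$, so it has no non-negative interior maximum. Since $P$ vanishes at $0$ and at $+\infty$, it is negative. The case $z<0$ is symmetric.
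\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cluster}]
If $\chi_N=0$, then $c_*<0<c^*$. Let $f$ be a profile at speed $0$. Then $\frac12\big(f(z,w)+f(-z,-w)\big)$ is also a profile, and its spatial density is even. So $\Upsilon=0$, and Lemma~\ref{lem:S} shows that the rates \eqref{eq:T} and \eqref{eq:Tpm} agree.
\end{proof}

\section{Coupling with the chemical concentrations (travelling wave)}

We now prove Theorem~\ref{th:main}.

\subsection{Matching the condition on $S$}

Since $\Theta>0$, condition \eqref{eq:cond} forces $\Gamma_+(c_0)>0$ and $\Gamma_-(c^*)>0$. So Proposition~\ref{prop:tails}(i) applies with the sign $+$ at $c_0$, and with the sign $-$ at $c^*$. In addition, $\rho(\pm z)\le e^{-\lambda_\pm z}$ for $z\ge0$ by Proposition~\ref{prop:rho}. Hence every profile at speed $c_0$ satisfies
\[
\Upsilon\ge\frac{\kappa_+\av{F_+}\mu_-}{\mu_-+\lambda_+}-\frac{\mu_+}{\mu_++\lambda_-}
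>\frac{\mu_-}{\mu_-+\lambda_+}\,(\Gamma_+-\Theta)\ge0,
\]
and every profile at speed $c^*$ satisfies
\[
\Upsilon\le\frac{\mu_-}{\mu_-+\lambda_+}-\frac{\kappa_-\av{F_-}\mu_+}{\mu_++\lambda_-}
<\frac{\mu_+}{\mu_++\lambda_-}\,(\Theta^{-1}-\Gamma_-)\le0 .
\]

Let $E_\pm$ be the set of $c\in[c_0,c^*]$ at which some profile satisfies $\pm\Upsilon\ge0$. These two sets are closed, by Lemma~\ref{lem:compact} and dominated convergence. They cover $[c_0,c^*]$ by Theorem~\ref{th:profile}. They are non-empty, as $c_0\in E_+$ and $c^*\in E_-$. So they have a common point $c$, which is not an endpoint because of the strict inequalities above.

At this speed, a convex combination of two profiles gives a profile $f$ with $\Upsilon(c,f)=0$. By Lemma~\ref{lem:S}, the function $S$ defined by \eqref{eq:S} satisfies \eqref{eq:ansatz}.

\subsection{Matching the condition on $N$}

We have $c>c_0\ge0$ and $\rho\in L^1$. Define
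\[
Ku(z)=\frac\gamma c\int_{-\infty}^z\big(1-e^{-c(z-y)/D_N}\big)\rho(y)u(y)\,dy .
\]
By induction, $0\le K^n1(z)\le\frac1{n!}\big(\frac\gamma c\int_{-\infty}^z\rho\big)^n$. So $N=\sum_{n\ge0}K^n1$ is positive, bounded and continuous, and $N=1+KN$. Differentiating, we find
\[
N'(z)=\frac\gamma{D_N}\int_{-\infty}^ze^{-c(z-y)/D_N}\rho(y)N(y)\,dy>0,\qquad D_NN''+cN'=\gamma\rho N .
\]
Thus \eqref{eq:ansatz} holds, the rates \eqref{eq:T} and \eqref{eq:Tpm} agree, and $(c,f,S,N)$ is a travelling wave.

\subsection{Asymptotic behaviour}

Assume that $\lambda_+(c^*)$ and $\lambda_-(c_0)$ are roots. At any speed in $[c_*,c^*]$, monotone convergence gives
\[
\lim_{\lambda\nearrow\bl_+}\lambda Q_+(\lambda)=\int\frac{T_+^+t}{T_+(t)-T_+^+t}\,d\nu(v)\in(-\infty,+\infty],\qquad t=\frac{v-c}{v_0-c}.
\]
For $v<v_0$, the integrand is strictly increasing in $t$, and $t$ is strictly decreasing in $c$. The limit is non-negative at $c^*$ by assumption, so it is positive at the wave speed $c<c^*$. Therefore $\lambda_+(c)<\bl_+(c)$. By reflection, $c>c_0$ gives $\lambda_-(c)<\bl_-(c)$. Proposition~\ref{prop:tails}(ii) now yields \eqref{eq:asympt}, and Theorem~\ref{th:main} is proved.\qed

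\section{Perspectives}

The $L^p$ bound on $\omega$ was used only to obtain the explicit constants $\Gamma_\pm$. For any symmetric, compactly supported $\nu$ without atoms, the same proof gives a wave as soon as $\Upsilon>0$ for all profiles at $c_0$ and $\Upsilon<0$ for all profiles at $c^*$. The numerical examples of \cite{C,CGT} indicate that some condition of this kind is needed under the ansatz \eqref{eq:ansatz}.

Lemma~\ref{lem:key} applies because the tumbling rate is constant in each quadrant of the $(z,w)$ plane, and because the velocity after a tumble is independent of the previous one. We do not know whether a similar positivity holds for a smooth response function, or with angular persistence.

\end{document}
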